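\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\ol}{\overline}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\et}{et}

\title{\'Etale-Brauer obstructions with prescribed covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

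\begin{document}

\begin{abstract}
We determine which collections of covers can carry the \'etale-Brauer obstruction to the Hasse principle on a variety with finite fundamental group. Over every number field, and for every finite group $G$, each nonempty collection of Galois covers that is closed under refinement occurs for a threefold with geometric fundamental group $G$. In particular, neither solvable covers, nor covers of bounded degree, nor covers of degree prime to a given prime suffice to compute the obstruction. We also prove a version for infinite fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, and let $X$ be a \defi{nice} (smooth, projective and geometrically integral) variety over $k$. To a torsor $f\colon V\to X$ under a finite \'etale $k$-group $F$ one attaches the set
\[
 X(\A_k)^{f,\Br}:=\bigcup_{\tau\in\HH^1(k,F)}f^\tau\big(V^\tau(\A_k)^{\Br}\big).
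\]
The intersection of these sets over all $f$ is the \'etale-Brauer set of $X$, so that
\[
 X(k)\subseteq X(\A_k)^{\et,\Br}\subseteq X(\A_k)^{f,\Br}\subseteq X(\A_k)^{\Br}.
\]
We say that $f$ \defi{obstructs} if $X(\A_k)^{f,\Br}=\emptyset$. Skorobogatov~\cite{Sko99} discovered that a torsor can obstruct when the Brauer-Manin set is nonempty. The resulting obstruction is as strong as descent under all linear algebraic groups~\cite{Dem09,Sko09}, although it does not account for every failure of the Hasse principle~\cite{Poo10}.

The definition involves every finite group, and it is natural to ask which torsors are really needed. For curves the trivial torsor is expected to be enough; see~\cite{Sto07}. In the basic examples on surfaces the obstructing cover is very small: it has degree $2$ or $3$ for the bielliptic surfaces of~\cite{Sko99,BS03}, and degree $2$ for the Enriques surface of~\cite{VAV11,BBMPV16}. Harari~\cite{Har00} showed that non-abelian covers give new obstructions to weak approximation. The parallel question for Brauer classes is better understood. A Brauer-Manin obstruction can require arbitrarily many classes~\cite{BPPSTVV24}, and the smallest obstructing subgroup can be prescribed~\cite{LL}.

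We answer the question for covers. Write $\Pi_f\subseteq\pi_1(\ol X)$ for the kernel of the geometric monodromy of $f$. There is one formal constraint: if $f$ obstructs and $\Pi_{f'}\subseteq\Pi_f$, then $f'$ obstructs (Lemma~\ref{lem:monotone}). When the fundamental group is finite, there is no other.

\begin{thm}\label{thm:main}
Let $k$ be a number field and $G$ a finite group. Let $\calF$ be a nonempty set of normal subgroups of $G$ such that every normal subgroup of $G$ contained in a member of $\calF$ lies in $\calF$. Then there are a nice threefold $X/k$ with $X(\A_k)\neq\emptyset$ and an identification $\pi_1(\ol X)=G$ such that, for every torsor $f$ over $X$ under a finite \'etale $k$-group,
\[
 X(\A_k)^{f,\Br}=\emptyset\quad\Longleftrightarrow\quad \Pi_f\in\calF.
\]
\end{thm}

For $\calF=\{\{1\}\}$, the universal cover obstructs and no smaller Galois cover does. Thus every nontrivial finite group is the fundamental group of a counterexample to the Hasse principle that is explained by the \'etale-Brauer obstruction and not by the Brauer-Manin obstruction. For $G=\Z/2\Z$ and $k=\mathbb Q$, the Enriques surface of~\cite{VAV11,BBMPV16} is such an example.

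The construction also shows that the class of groups in the definition cannot be cut down. For a class $\calC$ of finite groups, let $X(\A_k)^{\calC,\Br}$ be the intersection of the sets $X(\A_k)^{f,\Br}$ over all torsors under groups $F$ with $F(\ol k)\in\calC$.

\begin{cor}\label{cor:classes}
Let $\calC$ be a nonempty class of finite groups, closed under isomorphism, subgroups and finite products, that does not contain every finite group. Over every number field $k$ there is a nice threefold $X$ with
\[
 X(\A_k)^{\calC,\Br}\neq\emptyset\quad\textup{and}\quad X(\A_k)^{\et,\Br}=\emptyset.
\]
\end{cor}

This applies, for instance, to solvable groups, to groups of order prime to $p$, and to groups of exponent dividing $n$. The last case includes all covers of bounded degree.

\subsection{Outline of proof}

Both results are deduced from the following statement, in which the fundamental group may be infinite.

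\begin{thm}\label{thm:general}
Let $G$ be a finite group, and let $Z'\to Z$ be a $G$-torsor with $Z'$ and $Z$ nice and $Z'(k)\neq\emptyset$. Let $\rho\colon\pi_1(\ol Z)\twoheadrightarrow G$ be its monodromy, and let $N_1,\dots,N_r$ be normal subgroups of $G$, with $r\geq1$. There are a nice threefold $X$ with $X(\A_k)\neq\emptyset$ and a morphism $X\to Z$ that identifies $\pi_1(\ol X)$ with $\pi_1(\ol Z)$, such that:
\begin{enumerate}
\item a torsor $f$ over $X$ obstructs whenever $\rho(\Pi_f)\subseteq N_i$ for some $i$;
\item for every choice of elements $n_i\in G\setminus N_i$, $1\leq i\leq r$, some adelic point of $X$ lies in $X(\A_k)^{f,\Br}$ for all $f$ with $n_1,\dots,n_r\in\rho(\Pi_f)$.
\end{enumerate}
In particular, $f$ obstructs if and only if $\rho(\Pi_f)$ is contained in some $N_i$.
\end{thm}

We start from a Ch\^atelet surface $S$ with a Brauer class that is nonconstant at a place $v_0$. The threefold $X$ is a complete intersection in $(Z'\times W)/G$, where $W$ is a power of $S$ whose factors are permuted by $G$. We arrange that a $k_{v_0}$-point of $X$ marks a set of factors, namely those on which the class is nonzero. On the cover attached to a normal subgroup $N$, the Brauer group sees only the parity of the number of marked factors in each $N$-orbit. Hence a marked pair indexed by $1$ and $n$ is detected exactly when $n\notin N$.

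\begin{remarks}\leavevmode
\begin{enumerate}
\item[(i)] General lemmas are collected in \S\ref{sec:background}. In \S\ref{sec:chatelet} we find three quadratic points of $S$, which supply all the local points that we need. We construct $X$ in \S\ref{sec:construction}, study the Brauer-Manin sets of its covers in \S\ref{sec:BM}, and conclude in \S\ref{sec:proofs}.
\item[(ii)] To show that a torsor obstructs, we use the method of V\'arilly-Alvarado and Viray~\cite[\S3]{VAV11}: local conditions eliminate all twists but one, and that twist is handled with Brauer classes coming from a geometrically rational surface. Placing the surviving adelic points in a fiber over a rational point is an idea of Poonen~\cite{Poo10}, whose fibers are Ch\^atelet surfaces. The use of anisotropic forms to confine local points is a standard device.
\end{enumerate}
\end{remarks}

\subsection{Notation}
We fix an algebraic closure $\ol k$ of $k$, write $\ol X$ for $X\times_k\ol k$, and write $\pi_1$ for the \'etale fundamental group. Base points are omitted, since only normal subgroups matter. All torsors are under finite \'etale $k$-groups, and an abstract finite group is viewed as a constant group scheme. A place $v$ of $k$ \defi{splits} in a quadratic extension $L$ if $L$ embeds in $k_v$ over $k$. We refer to~\cite{CTS21} for standard facts on Brauer groups.

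\section{Background}\label{sec:background}

\subsection{Refining a torsor}

The following lemma is essentially known; compare~\cite[\S5]{Sto07}. We include a proof because our torsors need not be connected.

\begin{lemma}\label{lem:monotone}
Let $f\colon V\to X$ and $f'\colon V'\to X$ be torsors over a nice variety, with $\Pi_{f'}\subseteq\Pi_f$. If $f$ obstructs, then so does $f'$.
\end{lemma}

\begin{proof}
Suppose that $f'$ does not obstruct. After twisting, we may choose $(y_v)\in V'(\A_k)^{\Br}$. The ring $\HH^0(V',\mathcal O)$ is a product of number fields. Each $y_v$ singles out a factor, together with a place $w_v$ of that factor of local degree $1$ over $v$.

Fix a finite place $u$, and let $L$ be the factor to which $w_u$ belongs. Suppose that some non-complex place $w$ of $L$ is not among the $w_v$. Then the quaternion algebra over $L$ ramified exactly at $w_u$ and $w$, extended by zero to the other factors, pairs nontrivially with $(y_v)$. This is impossible. So $w_u$ is the only place of $L$ over $u$, which forces $L=k$. Moreover, the corresponding component $V_0$ of $V'$ contains $y_v$ for every non-complex $v$. Moving the points at the complex places into $V_0$, we see that $V_0$ is a nice variety with $V_0(\A_k)^{\Br}\neq\emptyset$.

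Since $\pi_1(\ol V_0)=\Pi_{f'}\subseteq\Pi_f$, the pullback of $f$ to $V_0$ is geometrically trivial. It therefore comes from a torsor $\tau$ over $k$. Then $V_0\to X$ lifts to $V^\tau$, so $V^\tau(\A_k)^{\Br}\neq\emptyset$.
\end{proof}

\subsection{Brauer groups of products and of hypersurfaces}

\begin{lemma}\label{lem:product}
Let $Y$ and $S$ be nice varieties with rational points, and assume that $\ol S$ is rational. Fix $s_0\in S(k)$ and put $B=\{\beta\in\Br S:\beta(s_0)=0\}$. Then pullback gives an isomorphism $\Br Y\oplus B\to\Br(Y\times S)$.
\end{lemma}

\begin{proof}
Injectivity follows by restricting to $Y\times s_0$ and to a rational fiber of the first projection. For surjectivity, it is enough to treat a class $\beta$ that vanishes on $Y\times s_0$. By stable birational invariance, $\Br(\ol Y\times\ol S)=\Br\ol Y$, so $\beta$ is algebraic. We have $\Pic(\ol Y\times\ol S)=\Pic\ol Y\oplus\Pic\ol S$, and the algebraic Brauer group modulo constants is functorially isomorphic to $\HH^1(k,\Pic)$. Hence $\beta$ is a sum of classes pulled back from $Y$ and from $S$. Finally, $\Br S=\Br k\oplus B$.
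\end{proof}

\begin{lemma}\label{lem:lefschetz}
Let $P$ be a nice variety, and let $X\subset P$ be a threefold obtained by repeatedly passing to a smooth ample divisor. Then $X$ is nice, $\pi_1(\ol X)\to\pi_1(\ol P)$ is an isomorphism, and $\Br P\to\Br X$ is surjective.
\end{lemma}

\begin{proof}
The Lefschetz hyperplane theorem gives the first two claims. It also shows that $\HH^j(\ol P,\mu_m)\to\HH^j(\ol X,\mu_m)$ is bijective for $j\leq2$ and all $m$. By the Hochschild-Serre spectral sequence, $\HH^2(P,\mu_m)\to\HH^2(X,\mu_m)$ is bijective. Since $\Br X$ is torsion, the Kummer sequence gives the last claim.
\end{proof}

\section{Quadratic points on a Ch\^atelet surface}\label{sec:chatelet}

Fix a finite place $v_0$ of $k$ with odd residue characteristic. Choose $c,\varpi\in k^\times$ such that $c$ is a nonsquare unit at $v_0$ and $\varpi$ is a uniformizer at $v_0$. Let $S$ be a smooth projective compactification of
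\[
 y^2-cz^2=x(x^2-\varpi),
\]
and let $s_0\in S(k)$ be the point $(0,0,0)$. Put
\[
 B:=\{\beta\in\Br S:\beta(s_0)=0\}\cong\HH^1(k,\Pic\ol S).
\]
The surface $S$ is rational over $k(\sqrt c)$. Hence $B$ is finite, and restriction and corestriction show that $2B=0$. Let $k_1/k$ be the finite Galois extension cut out by the action on $\Pic\ol S$.

The quaternion algebra $(c,x^2-\varpi)$ defines a class in $\Br S$, as usual for a quadratic factor of the defining polynomial. Elements of $k_{v_0}^\times$ of even valuation are norms from $k_{v_0}(\sqrt c)$, so $S$ has $k_{v_0}$-points with $x=1$ and with $x=\varpi$. The class has invariant $0$ at the former and $1/2$ at the latter. Subtracting its value at $s_0$, we obtain $\calA\in B$ and a point $s_1\in S(k_{v_0})$ with
\[
 \inv_{v_0}\calA(s_1)=1/2.
\]

\begin{lemma}\label{lem:quadratic}
Let $\Sigma$ be a finite set of places containing $v_0$, the archimedean and dyadic places, and the places ramified in $k_1$. There are quadratic extensions $L_1,L_2,L_3$ of $k$ and points $q_j\in S(L_j)$ with the following properties.
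\begin{enumerate}
\item Every place in $\Sigma$ splits in all three fields, and every place of $k$ splits in at least one of them.
\item Let $v\in\Sigma$, and let $q\in S(k_v)$ be the image of some $q_j$ under a $k$-embedding $L_j\to k_v$. Then for all $\beta\in B$ we have $\beta(q)=\beta(s_1)$ if $v=v_0$, and $\beta(q)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dirichlet's theorem for ray classes, there is a generator $a$ of a prime ideal outside $\Sigma$ that is a square at every place of $\Sigma$. Likewise, there is a generator $b$ of a prime ideal outside $\Sigma\cup\{(a)\}$ that is a square at every place of $\Sigma\cup\{(a)\}$. The Hilbert symbol $(a,b)_v$ is trivial for $v\neq(b)$, so by reciprocity $a$ is a square at $(b)$. At each remaining place, $a$ and $b$ are units and the residue characteristic is odd, so one of $a$, $b$, $ab$ is a square. Thus $k(\sqrt a)$, $k(\sqrt b)$ and $k(\sqrt{ab})$ satisfy~(1).

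Each of these fields $L_j$ ramifies outside $\Sigma$, so it is linearly disjoint from $k_1$. Since $\Pic\ol S$ is torsion-free, $\HH^1(k,\Pic\ol S)\to\HH^1(L_j,\Pic\ol S)$ is an isomorphism. Therefore $\Br S_{L_j}$ is generated by $\Br L_j$ and the image of $B$.

Consider the adelic point of $S_{L_j}$ that equals $s_1$ at both places over $v_0$ and $s_0$ elsewhere. Its pairing with $\beta\in B$ is $2\inv_{v_0}\beta(s_1)=0$, so it lies in the Brauer-Manin set. By a theorem of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer~\cite[Theorem~8.11]{CTSSD87}, the rational points of a Ch\^atelet surface over a number field are dense in its Brauer-Manin set. Choose $q_j\in S(L_j)$ close to this adelic point at the places over $\Sigma$. Then (2) holds, because $B$ is finite and evaluation is locally constant.
\end{proof}

\section{Construction of the threefold}\label{sec:construction}

We keep the notation of Theorem~\ref{thm:general}. Repeating a subgroup if necessary, we assume that $r\geq2$. Fix $z'\in Z'(k)$, with image $z\in Z(k)$.

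\subsection{The ambient variety}

Let $W$ be the product of copies of $S$ indexed by the pairs $(i,h)$ with $1\leq i\leq r$ and $h\in G$. The group $G$ acts on $W$ by $(gw)_{i,h}=w_{i,g^{-1}h}$. We write the action on $Z'$ on the left as well, and set
\[
 P':=Z'\times W,\qquad P:=P'/G,\qquad P_i:=P'/N_i.
\]
The diagonal action is free, so these are nice varieties, of dimension at least $4$. The morphism $P\to Z$ is smooth and projective, with geometric fibers isomorphic to the rational variety $\ol W$. Hence $\pi_1(\ol P)=\pi_1(\ol Z)$.

Let $\calA_{i,h}:=\pr_{i,h}^*\calA\in\Br P'$, and let $\calB_{i,h}\in\Br P_i$ be its corestriction along $P'\to P_i$. This cover is Galois with group $N_i$, so
\begin{equation}\label{eq:norm}
 \calB_{i,h}|_{P'}=\sum_{g\in N_ih}\calA_{i,g}.
\end{equation}

Choose a finite set of places $\Sigma_0$, containing the archimedean ones, outside which $P'\to P$ extends to a $G$-torsor of projective models. Then choose a finite set $\Sigma\supseteq\Sigma_0$ as in Lemma~\ref{lem:quadratic}, large enough that the following hold.
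\begin{enumerate}
\item[(a)] For $v\notin\Sigma$, every class in $B$ vanishes on $S(k_v)$, and every $\calB_{i,h}$ vanishes on $P_i(k_v)$.
\item[(b)] For each $i$, every nontrivial continuous homomorphism $\Gal(\ol k/k)\to G/N_i$ that is unramified outside $\Sigma_0$ is nontrivial on a decomposition group at some place of $\Sigma$.
\end{enumerate}
Condition (a) can be met because it concerns finitely many classes on projective varieties. For (b), there are finitely many such homomorphisms by Hermite's theorem, and the Chebotarev density theorem provides a place for each. Fix fields $L_j$ and points $q_j$ as in Lemma~\ref{lem:quadratic} for this $\Sigma$.

\subsection{Local conditions}

A \defi{marking} is a tuple $A=(A_1,\dots,A_r)$ of subsets of $G$ such that, for each $i$, some coset of $N_i$ contains an odd number of elements of $A_i$. For example, $(\{1\},\dots,\{1\})$ is a marking, and so is $(\{1,n_1\},\dots,\{1,n_r\})$ if $n_i\notin N_i$ for all $i$.

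For $p\in P'(k_v)$, define
\[
 A_i(p):=\{h\in G:\inv_v\calA_{i,h}(p)=1/2\}.
\]
Let $U'_{v_0}$ be the set of $p\in P'(k_{v_0})$ for which $(A_1(p),\dots,A_r(p))$ is a marking. For $v\in\Sigma\setminus\{v_0\}$, let $U'_v$ be the set of $p\in P'(k_v)$ for which all the $A_i(p)$ are empty. These sets are open, and they are $G$-stable because $A_i(gp)=gA_i(p)$. Let $U_v\subseteq P(k_v)$ be the image of $U'_v$. It is open, since $P'\to P$ is \'etale, and it equals $P(k_v)$ if $v$ is complex.

For a marking $A$ and $j\in\{1,2,3\}$, define $Q_{A,j}\in W(L_j)$ by
\[
 (Q_{A,j})_{i,h}=\begin{cases}q_j&\text{if }h\in A_i,\\ s_0&\text{otherwise.}\end{cases}
\]
Let $T\subset P$ be the reduced finite subscheme formed by the images of all the points $(z',Q_{A,j})$. A place $v\in\Sigma$ splits in each $L_j$, so every $k_v$-point of $T$ arises from one of these points and an embedding $L_j\to k_v$. Lemma~\ref{lem:quadratic} therefore gives
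\begin{equation}\label{eq:T}
 T(k_v)\subseteq U_v\ \text{ for }v\in\Sigma,\qquad T(k_v)\neq\emptyset\ \text{ for all }v.
\end{equation}

\subsection{Cutting out $X$}

\begin{lemma}\label{lem:cut}
There is a threefold $X\subset P$, obtained by repeatedly passing to a smooth ample divisor, such that $T\subset X$ and $X(k_v)\subseteq U_v$ for all $v\in\Sigma$.
\end{lemma}

\begin{proof}
Choose $e\in k^\times$ that is a nonsquare at every non-complex place of $\Sigma$. Define forms $\Phi_m$ in $2^m$ variables by
\[
 \Phi_1(x,y)=x^2-ey^2,\qquad \Phi_{m+1}(\mathbf x,\mathbf y)=\Phi_1\big(\Phi_m(\mathbf x),\Phi_m(\mathbf y)\big).
\]
They have no nontrivial zeros at those places.

Embed $P$ in a projective space, and choose forms $g_1,\dots,g_{2^m}$ of the same large degree whose common zero set on $P$ is $T$. The form $H_0:=\Phi_m(g_1,\dots,g_{2^m})$ lies in the vector space $E$ of forms of degree $\deg H_0$ that vanish on $T$. For non-complex $v\in\Sigma$, its zero set in $P(k_v)$ is $T(k_v)$. The forms in $E\otimes k_v$ with no zero on the compact set $P(k_v)\setminus U_v$ make up an open set, which contains $H_0$ by~\eqref{eq:T}.

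A general member of $E$ cuts out a smooth divisor on $P$. Away from $T$ this is Bertini's theorem. Along $T$ it holds because forms of large degree separate first-order jets. By weak approximation in $E$, some $H\in E$ cuts out a smooth divisor whose $k_v$-points lie in $U_v$ for every $v\in\Sigma$. Now intersect this divisor with general hypersurfaces of large degree through $T$ until the dimension is $3$.
\end{proof}

From now on $X$ denotes this threefold. By Lemma~\ref{lem:lefschetz} it is nice, and $\pi_1(\ol X)=\pi_1(\ol P)=\pi_1(\ol Z)$. By~\eqref{eq:T}, $X(\A_k)\neq\emptyset$.

\section{The Brauer-Manin obstruction on covers}\label{sec:BM}

\begin{prop}\label{prop:obstructs}
For each $i$, the $G/N_i$-torsor $Y_i:=X\times_PP_i\to X$ obstructs.
\end{prop}

\begin{proof}
Suppose that a twist $Y_i^\tau$ has an adelic point, lying over $(x_v)\in X(\A_k)$. The restriction of $\tau$ to $k_v$ is the class of the fiber of $P_i\to P$ over $x_v$. This class is unramified for $v\notin\Sigma_0$, since $x_v$ extends to an integral point of the projective model. It is trivial for $v\in\Sigma$, since $x_v\in U_v$ lifts to $P'(k_v)$. By condition (b), $\tau$ is trivial.

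It remains to show that $Y_i(\A_k)^{\Br}=\emptyset$. Let $(y_v)\in Y_i(\A_k)$. For $v\in\Sigma$, the image of $y_v$ in $P$ lies in $U_v$, so the fiber of $P'\to P$ over it is a $G$-orbit of $k_v$-points in $U'_v$. Hence $y_v$ lifts to a point $p_v\in U'_v$. By condition (a), equation~\eqref{eq:norm} and the definition of the $U'_v$, we have
\[
 \sum_v\inv_v\calB_{i,h}(y_v)=\frac12\,\#\big(A_i(p_{v_0})\cap N_ih\big)\quad\text{in }\mathbb Q/\Z
\]
for every $h\in G$. By the definition of a marking, the right-hand side is nonzero for some $h$.
\end{proof}

Now fix elements $n_i\in G\setminus N_i$, and let $A$ be the marking with $A_i=\{1,n_i\}$. For every place $v$, choose a $k$-embedding of some $L_j$ into $k_v$, and let $w_v\in W(k_v)$ be the image of $Q_{A,j}$. Let $x_v\in T(k_v)\subseteq X(k_v)$ be the image of $(z',w_v)$.

\begin{prop}\label{prop:survives}
If $f\colon V\to X$ is a torsor with $n_1,\dots,n_r\in\rho(\Pi_f)$, then $(x_v)\in X(\A_k)^{f,\Br}$.
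\end{prop}

\begin{proof}
The map $\pi_1(X)\to\pi_1(Z)$ is an isomorphism, because it is one on the geometric subgroups. So $f$ is the pullback of a torsor over $Z$. Twisting changes neither $\Pi_f$ nor $X(\A_k)^{f,\Br}$, so we may assume that this torsor has a $k$-point $z_1$ over $z$. Let $Z_1$ be the connected component of $z_1$. It is nice, and $\pi_1(\ol Z_1)=\Pi_f$. Put
\[
 \widetilde P:=Z_1\times_ZP,\qquad \widetilde X:=Z_1\times_ZX\subseteq V,\qquad y_v:=(z_1,x_v)\in\widetilde X(k_v).
\]
We must show that $(y_v)$ is orthogonal to $\Br\widetilde X$. The variety $\widetilde P$ is nice and finite \'etale over $P$, so the divisors used to cut out $X$ pull back to smooth ample divisors. By Lemma~\ref{lem:lefschetz}, it is enough to show that $(y_v)$ is orthogonal to every $\beta\in\Br\widetilde P$.

Let $Z_2$ be the connected component of $Z_1\times_ZZ'$ containing $z_2:=(z_1,z')$. It is nice. Its stabilizer in $G$ is the geometric monodromy group of the $G$-torsor $Z_1\times_ZZ'\to Z_1$, which is $N:=\rho(\Pi_f)$. The natural morphism
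\[
 \varphi\colon Z_2\times W\to\widetilde P
\]
is invariant under the diagonal action of $N$, and it sends $(z_2,w_v)$ to $y_v$. Repeated use of Lemma~\ref{lem:product} gives a unique expression
\[
 \varphi^*\beta=\pr_{Z_2}^*\beta_0+\sum_{i,h}\pr_{i,h}^*\beta_{i,h},\qquad \beta_0\in\Br Z_2,\quad\beta_{i,h}\in B.
\]
Since $\varphi^*\beta$ is $N$-invariant, uniqueness gives $\beta_{i,nh}=\beta_{i,h}$ for $n\in N$. In particular, $\beta_{i,n_i}=\beta_{i,1}$.

We now add the local invariants. The class $\beta_0(z_2)\in\Br k$ contributes $0$ by reciprocity. The classes $\beta_{i,h}$ contribute nothing outside $\Sigma$, by condition (a), and nothing at $\Sigma\setminus\{v_0\}$, by Lemma~\ref{lem:quadratic}(2). At $v_0$, the same lemma shows that $\beta_{i,h}$ contributes $\inv_{v_0}\beta_{i,h}(s_1)$ if $h\in\{1,n_i\}$. For other $h$ the coordinate is $s_0$, and the contribution is $0$. As $2B=0$, we conclude that
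\[
 \sum_v\inv_v\beta(y_v)=\sum_{i=1}^r\inv_{v_0}(\beta_{i,1}+\beta_{i,n_i})(s_1)=\sum_{i=1}^r\inv_{v_0}(2\beta_{i,1})(s_1)=0.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the threefold $X$ of \S\ref{sec:construction}. The monodromy kernel of $Y_i\to X$ is $\rho^{-1}(N_i)$, so (1) follows from Proposition~\ref{prop:obstructs} and Lemma~\ref{lem:monotone}. Part (2) is Proposition~\ref{prop:survives}. If $\rho(\Pi_f)$ is contained in no $N_i$, then we can choose $n_i\in\rho(\Pi_f)\setminus N_i$ for each $i$, and (2) shows that $f$ does not obstruct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We obtain $Z$ from the Godeaux-Serre construction~\cite{Ser58}. Let $R$ be the sum of four copies of the regular representation of $G$ over $k$. The locus in $\PP(R)$ where $G$ does not act freely has codimension greater than $2$. Choose a $k$-point outside this locus, and let $Z\subset\PP(R)/G$ be a surface cut out by general hypersurfaces of large degree through its image. Then $Z$ is smooth and misses the image of the non-free locus. Its preimage $Z'$ is a smooth complete intersection surface in $\PP(R)$ with a $k$-point. Thus $Z'$ is nice and geometrically simply connected, and $\rho\colon\pi_1(\ol Z)\to G$ is an isomorphism. Apply Theorem~\ref{thm:general}, with $N_1,\dots,N_r$ the members of $\calF$.
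\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Choose a finite group $G\notin\calC$, and let $N$ be the intersection of the normal subgroups of $G$ whose quotients lie in $\calC$. Then $G/N\in\calC$, so $N$ contains an element $n\neq1$. Apply Theorem~\ref{thm:general} to the surface $Z$ of the preceding proof, with $r=1$ and $N_1=\{1\}$. Part (1) gives $X(\A_k)^{\et,\Br}=\emptyset$.

If $f$ is a torsor under $F$ and $F(\ol k)\in\calC$, then $G/\Pi_f$ embeds in $F(\ol k)$, so $n\in\Pi_f$. The adelic point that part (2) attaches to $n$ therefore lies in $X(\A_k)^{\calC,\Br}$.
\end{proof}

\subsection{Limits of the method}

We do not obtain surfaces. One more hypersurface section would preserve the fundamental group and Proposition~\ref{prop:obstructs}. However, it could introduce new Brauer classes, which the proof of Proposition~\ref{prop:survives} does not control.

Theorem~\ref{thm:general} assumes that $G$ is constant and that $Z'$ has a rational point. Any connected Galois \'etale cover of $\ol Z$ has such a model over a finite extension of $k$. We make no claim over fields where it has none.

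Finally, all our examples have empty \'etale-Brauer set. They say nothing about whether that obstruction is sufficient for varieties with finite fundamental group. Smeets~\cite{Sme17} showed that the $abc$ conjecture implies that it is not.

\begin{thebibliography}{BPPSTVV24}

\bibitem[BBMPV16]{BBMPV16} F. Balestrieri, J. Berg, M. Manes, J. Park and B. Viray, \emph{Insufficiency of the Brauer-Manin obstruction for rational points on Enriques surfaces}, Directions in number theory, Springer, 2016, 1--31.

\bibitem[BS03]{BS03} C. L. Basile and A. N. Skorobogatov, \emph{On the Hasse principle for bielliptic surfaces}, Number theory and algebraic geometry, London Math. Soc. Lecture Note Ser. 303, 2003, 31--40.

\bibitem[BPPSTVV24]{BPPSTVV24} J. Berg, C. Pagano, B. Poonen, M. Stoll, N. Triantafillou, B. Viray and I. Vogt, \emph{Brauer-Manin obstructions requiring arbitrarily many Brauer classes}, Bull. Lond. Math. Soc. \textbf{56} (2024).

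\bibitem[CTSSD87]{CTSSD87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces, I, II}, J. Reine Angew. Math. \textbf{373} (1987), 37--107; \textbf{374} (1987), 72--168.

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer-Grothendieck group}, Springer, 2021.

\bibitem[Dem09]{Dem09} C. Demarche, \emph{Obstruction de descente et obstruction de Brauer-Manin \'etale}, Algebra Number Theory \textbf{3} (2009), 237--254.

\bibitem[Har00]{Har00} D. Harari, \emph{Weak approximation and non-abelian fundamental groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 467--484.

\bibitem[LL]{LL} Y. Liang and Y. Liu, \emph{Varieties with prescribed finite unramified Brauer groups and subgroups precisely obstructing the Hasse principle}, preprint.

\bibitem[Poo10]{Poo10} B. Poonen, \emph{Insufficiency of the Brauer-Manin obstruction applied to \'etale covers}, Ann. of Math. (2) \textbf{171} (2010), 2157--2169.

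\bibitem[Ser58]{Ser58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 24--53.

\bibitem[Sko99]{Sko99} A. N. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. \textbf{135} (1999), 399--424.

\bibitem[Sko09]{Sko09} A. N. Skorobogatov, \emph{Descent obstruction is equivalent to \'etale Brauer-Manin obstruction}, Math. Ann. \textbf{344} (2009), 501--510.

\bibitem[Sme17]{Sme17} A. Smeets, \emph{Insufficiency of the \'etale Brauer-Manin obstruction: towards a simply connected example}, Amer. J. Math. \textbf{139} (2017), 417--431.

\bibitem[Sto07]{Sto07} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\bibitem[VAV11]{VAV11} A. V\'arilly-Alvarado and B. Viray, \emph{Failure of the Hasse principle for Enriques surfaces}, Adv. Math. \textbf{226} (2011), 4884--4901.

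\end{thebibliography}

\end{document}
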